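\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}\newtheorem{remark}{Remark}}

\begin{document}

\noindent{\LARGE\bf Group Analysis of Quasilinear Evolution Systems\\ with Nondegenerate Spectrum\\ via Reduction to an Exponential Nonlinearity\par}

\vspace{5mm}\noindent\hspace*{8mm}\parbox{145mm}{\small
The group classification problem is solved for quasilinear $(1+1)$-dimensional evolution systems with any number of components and of any order $r\geqslant2$, whose leading matrix has functionally independent eigenvalues. The coefficients may depend arbitrarily on time, space and the unknown functions. The class is normalized. Its nonzero maximal Lie invariance algebras fall into fifteen types, of dimension at most five, and the invariant systems of each type are given explicitly. As applications, the classification of variable coefficient reaction--diffusion equations with exponential nonlinearities is extended to systems with time-dependent coefficients and arbitrary sources, and cross-diffusion systems with nondegenerate spectrum are classified.}
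\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The variable coefficient reaction--diffusion equations
\begin{equation}\label{VPSclass}
f(x)u_t=(g(x)e^{nu}u_x)_x+h(x)e^{mu},\qquad fgn\ne0,
\end{equation}
were classified by Vaneeva, Popovych and Sophocleous~\cite{VPS}, after the case of power nonlinearities had been treated in~\cite{VJPS}. Their list consists of seven cases up to point transformations, with algebras of dimension at most four. They also described the admissible transformations by splitting the class into three normalized subclasses.

In this paper both problems are solved for the class of systems
\begin{equation}\label{main}
u_t=A(t,x,u)\,u_r+G(t,x,u,u_1,\dots,u_{r-1}).
\end{equation}
Here $u=(u^1,\dots,u^N)^{\mathsf T}$, $u_j=\p_x^ju$, and the integers $N\geqslant1$ and $r\geqslant2$ are arbitrary. The vector function~$G$ is arbitrary. Let $\sigma_1=\mathop{\rm tr}A$, \dots, $\sigma_N=\det A$ be the elementary symmetric functions of the eigenvalues of the matrix~$A$. The only restriction on~$A$ is that its \emph{spectrum is nondegenerate},
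\begin{equation}\label{nondeg}
\det A\ne0,\qquad \det\frac{\p(\sigma_1,\dots,\sigma_N)}{\p(u^1,\dots,u^N)}\ne0,
\end{equation}
and we include this condition in the definition of class~\eqref{main}. For $N=1$ it reads $AA_u\ne0$, which is the analog of $n\ne0$ in~\eqref{VPSclass}. For $N\geqslant2$ it holds at generic points for a generic matrix function. Diagonality, parabolicity and divergence form are not assumed.

Scalar equations have been studied in great generality. Basarab-Horwath, Lahno and Zhdanov~\cite{BLZ} classified the equations $u_t=F(t,x,u,u_x)u_{xx}+G(t,x,u,u_x)$, and Magadeev~\cite{Mag} listed the contact symmetry algebras of scalar evolution equations. For $N=1$ the algebras found below could in principle be extracted from these works, so the main new content of Theorem~\ref{ThMain} is the case $N\geqslant2$.

The classifications of nonlinear diffusion systems known to us concern autonomous second-order systems, mostly with two components. Constant diffusion matrices were considered in~\cite{Nik} and variable diagonal ones in~\cite{CK}. Partial results for matrices of any size were obtained in~\cite{BGW}. The most recent work is that of Voloshyn, Serov and Vaneeva~\cite{VSV1,VSV2} on the two-component systems $u_t=(F(u)u_x)_x$. They single out nine subclasses with symmetry extensions and classify three of them. They allow degenerate spectra, which we do not. On the other hand, we allow any $N$ and~$r$, explicit dependence on $t$ and~$x$, and arbitrary lower-order terms.

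We use the algebraic method for normalized classes~\cite{BLZ,PKE}, together with Lie's theorem on vector fields on the line, as was done for scalar equations in~\cite{BLP,OBP}. Two observations make the method work uniformly in $N$ and~$r$. First, the spectral invariants of~$A$ can serve as dependent variables. This gives every system an exponential leading coefficient and makes its symmetries act faithfully on the $(t,x)$-plane. Second, a symmetry is determined by a finite jet at a point, and this jet involves no $t$-derivative of its $x$-component.

All objects are real and smooth, and all considerations are local. A system is considered on a box in the space with coordinates $(t,x,u,u_1,\dots,u_{r-1})$. A statement holds \emph{near generic points} if every nonempty open subset of this box contains a smaller one on which it is true.

The paper is organized as follows. Admissible transformations are found in Section~\ref{SecAdm}, and the class is gauged in Section~\ref{SecGauge}. The group classification is carried out in Section~\ref{SecLie}. Section~\ref{SecExp} deals with the multicomponent, time-dependent extension of class~\eqref{VPSclass}, and Section~\ref{SecCross} with cross-diffusion systems.

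\section{Admissible transformations}\label{SecAdm}

Let a point transformation $\tilde t=T$, $\tilde x=X$, $\tilde u=U$ connect two systems from class~\eqref{main}. This means that its $r$th prolongation maps the manifold defined by the first system in the jet space to that defined by the second. The computation below parallels the proof of \cite[Theorem~1]{VSV2}, where $N=r=2$, with the determinant used in place of the trace.

We write $D_{\tilde x}=\alpha D_t+\beta D_x$, where $\alpha=-D_xT/(D_tT\,D_xX-D_xT\,D_tX)$, and set
\[
J=U_u-\tilde u_{\tilde t}T_u-\tilde u_{\tilde x}X_u .
\]
This $N\times N$ matrix is invertible, since $d\tilde u-\tilde u_{\tilde t}d\tilde t-\tilde u_{\tilde x}d\tilde x=J(du-u_tdt-u_xdx)$. Differentiating the identities $D_tU=\tilde u_{\tilde t}D_tT+\tilde u_{\tilde x}D_tX$ and $D_xU=\tilde u_{\tilde t}D_xT+\tilde u_{\tilde x}D_xX$ with respect to $u_t$ and~$u_x$, we get $\p\tilde u_{\tilde x}/\p u_t=\alpha J$ and $\p\tilde u_{\tilde x}/\p u_x=\beta J$. Hence
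\[
\tilde u_r=J\sum_{j=0}^r\binom rj\alpha^j\beta^{r-j}\p_t^j\p_x^{r-j}u+(\text{terms of order less than }r).
\]
The first system can be solved for $u_r$, and it leaves all other jet coordinates of order at most~$r$ free. The coefficient of $\p_t^ru$ in the second system is $\alpha^r\tilde AJ$. Therefore $\alpha=0$ identically in~$u_x$, that is, $T=T(t)$.

Now $\beta=1/D_xX$ and $T_t\tilde u_{\tilde t}=Ju_t+U_t-X_t\tilde u_{\tilde x}$. Substituting for $u_t$ and collecting the coefficients of~$u_r$, we obtain $T_t\tilde AJ=(D_xX)^rJA$. Taking determinants shows that $D_xX$ does not depend on~$u_x$, so $X_u=0$ and $J=U_u$. Conversely, the same formulas show that any transformation with $T_x=T_u=X_u=0$ preserves the form~\eqref{main}. It multiplies $\sigma_k$ by $(X_x^r/T_t)^k$ and hence preserves~\eqref{nondeg}.

Recall that a class is \emph{normalized} if all its admissible transformations are induced by its equivalence group~\cite{PKE}. We have proved the following assertion.

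\begin{theorem}\label{ThAdm}
Class~\eqref{main} is normalized. Its equivalence group is induced by the transformations
\[
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U(t,x,u),\qquad T_tX_x\det U_u\ne0,
\]
under which $\tilde A=X_x^rT_t^{-1}U_uAU_u^{-1}$.
\end{theorem}

\section{Gauging and equivalence group}\label{SecGauge}

In view of~\eqref{nondeg}, the functions
\[
v=\frac1N\ln|\sigma_N|,\qquad w^k=e^{-kv}\sigma_k,\quad k=1,\dots,N-1,
\]
can be taken as new dependent variables. In this section and the next one we put $u=(v,w)^{\mathsf T}$ and $\ev=(1,0,\dots,0)^{\mathsf T}$. Then
\begin{equation}\label{gauge}
A=e^vM,\qquad \sigma_k(M)=w^k\quad(k<N),\qquad \det M=\pm1 .
\end{equation}
We call systems satisfying~\eqref{gauge} \emph{gauged}. For example, $M$ can be the companion matrix of the characteristic polynomial prescribed in~\eqref{gauge}. For $N=1$ the variable $w$ is absent and $M=\pm1$. The transformation rule for the functions $\sigma_k$ gives the next theorem.

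\begin{theorem}\label{ThGauge}
Every system from class~\eqref{main} is point-equivalent to a gauged one. The gauged subclass is normalized, and its equivalence group $G^\sim$ is induced by the transformations
\[
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde v=v+\ln\left|\frac{X_x^r}{T_t}\right|,\quad
\tilde w^k=\Big(\mathop{\rm sign}\frac{X_x^r}{T_t}\Big)^kw^k,\qquad T_tX_x\ne0 .
\]
\end{theorem}

The flow of a Lie symmetry consists of admissible transformations. Hence every Lie symmetry of a gauged system has the form
\begin{equation}\label{Q}
Q=\tau(t)\p_t+\xi(t,x)\p_x+(r\xi_x-\tau_t)\p_v .
\end{equation}
We identify $Q$ with its projection $\tau\p_t+\xi\p_x$, and denote its prolongation by the same letter. The group $G^\sim$ acts on these projections by changes of the variables $(t,x)$.

It is convenient to replace the derivatives of $u$ by quantities that transform simply. Put
\[
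\rho=e^{v/r},\qquad \cD=\rho D_x,\qquad z=\cD v,\qquad s=\rho^2\Big(v_{xx}+\frac{v_x^2}{2r}\Big),
\]
where $s$ is an analog of the Schwarzian derivative. We have $[Q,D_x]=-\xi_xD_x$ and $Q\rho=(\xi_x-\tau_t/r)\rho$, whence $[Q,\cD]=-(\tau_t/r)\cD$. Moreover, $Qv_x=r\xi_{xx}-\xi_xv_x$ and $Qv_{xx}=r\xi_{xxx}-\xi_{xx}v_x-2\xi_xv_{xx}$. By induction on~$j$ we obtain
\begin{equation}\label{weights}
\begin{split}
&Qz=-\frac{\tau_t}rz+r\xi_{xx}\rho,\qquad Q\cD^jw=-\frac{j\tau_t}r\cD^jw,\\
&Q\cD^{j-2}s=-\frac{j\tau_t}r\cD^{j-2}s+r\cD^{j-2}(\xi_{xxx}\rho^2).
\end{split}
\end{equation}
Let $Y$ be the tuple formed by $\cD^jw^k$, $1\leqslant j<r$, and $\cD^{j-2}s$, $2\leqslant j<r$. We assign the weight~$j$ to these components and the weight~$1$ to~$z$. By $\mu\circ Y$ we denote the tuple in which each component of weight~$j$ is multiplied by~$\mu^j$. The tuple $Y$ is empty only if $(N,r)=(1,2)$.

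The variables $(z,Y)$ can replace $(u_1,\dots,u_{r-1})$ as coordinates. The vector
\[
\Sigma=(\cD^{r-2}s,\ \cD^rw)^{\mathsf T}
\]
equals $e^vu_r$ up to terms of lower order. Thus the gauged systems are exactly the systems
\begin{equation}\label{normal}
u_t=M(t,x,v,w)\,\Sigma+H(t,x,v,w,z,Y)
\end{equation}
with $M$ as in~\eqref{gauge} and arbitrary~$H$. For $r=2$ we have $Y=e^{v/2}w_x$ and $\Sigma=e^v(u_{xx}+\frac12v_xu_x-\frac14v_x^2\ev)$.

\section{Lie symmetries}\label{SecLie}

\subsection{Classifying equations}

We substitute~\eqref{weights} and $Qu_t=(r\xi_{tx}-\tau_{tt})\ev-\tau_tu_t-\xi_tu_x$ into the invariance criterion for~\eqref{normal} and split with respect to~$\Sigma$. It follows that $Q$ is a Lie symmetry if and only if
\begin{equation}\label{class}
QM=0,\qquad QH+\tau_tH=(r\xi_{tx}-\tau_{tt})\ev-\xi_tu_x-r\cD^{r-2}(\xi_{xxx}\rho^2)M\ev .
\end{equation}
Denote the maximal Lie invariance algebra of the system by~$\g$. Put $\xi_j=\p_x^j\xi$ and
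\[
\mathrm j(Q)=(\tau,\tau_t,\xi,\xi_1,\dots,\xi_r).
\]

\begin{lemma}\label{LemJet}
If $Q\in\g$ and $\mathrm j(Q)$ vanishes at one point, then $Q=0$.
\end{lemma}

\begin{proof}
By~\eqref{weights}, the second equation in~\eqref{class} can be written as
\begin{equation}\label{linrel}
(r\xi_{tx}-\tau_{tt})\ev-\xi_tu_x-r\xi_{r+1}A\ev=L\,\mathrm j(Q),
\end{equation}
where the smooth matrix $L=L(t,x,u,\dots,u_{r-1})$ does not depend on~$Q$.

For fixed $(t,x)$, the vector functions $\ev$, $u_x$ and $A\ev$ are linearly independent over the constants. Indeed, the coefficient of $u_x$ in a linear relation between them must vanish. A nontrivial relation would therefore give $A\ev=\lambda\ev$ with $\lambda$ independent of~$u$. The characteristic equation for $\lambda$ would then be a nontrivial affine relation between $\sigma_1,\dots,\sigma_N$, contrary to~\eqref{nondeg}.

Hence we can choose three scalar equations from~\eqref{linrel}, with fixed values of $(u,\dots,u_{r-1})$, that are solvable for $r\xi_{tx}-\tau_{tt}$, $\xi_t$ and $\xi_{r+1}$ near the given $(t,x)$. These three quantities are thus linear forms in $\mathrm j(Q)$ with smooth coefficients. We differentiate the expression for $\xi_t$ repeatedly with respect to~$x$, eliminating $\xi_{r+1}$ at each step. This shows that $\p_t\xi_1,\dots,\p_t\xi_r$, and then $\tau_{tt}$, are also such linear forms.

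So all first derivatives of $\mathrm j(Q)$ are linear in $\mathrm j(Q)$. By uniqueness for linear ordinary differential equations, the zero set of $\mathrm j(Q)$ is open. It is also closed, and the domain is connected.
\end{proof}

In particular, $\dim\g\leqslant r+3$, and restriction to a smaller box is injective on~$\g$. Another consequence is that, for $t_0$ in the domain,
\begin{equation}\label{forbidden}
(t-t_0)^2\p_t+(t-t_0)\zeta(x)\p_x\notin\g\qquad\text{for any function }\zeta .
\end{equation}

Let $\pi(Q)=\tau\p_t$ and $\g_0=\ker\pi\subseteq\g$, and put $k=\dim\pi\g$ and $l=\dim\g_0$. Both numbers are $G^\sim$-invariant. Inside any given open set we pass to a box on which $\dim\g$ is maximal, and then to a smaller one on which $k$ is minimal. Further shrinking changes none of $\g$, $k$ and~$l$.

We use Lie's theorem in the following form~\cite[Chapter~2]{Olver}. Near a point where not all of its elements vanish, a finite-dimensional Lie algebra of vector fields on the line is reduced by a change of variable to $\langle\p_x\rangle$, $\langle\p_x,x\p_x\rangle$ or $\langle\p_x,x\p_x,x^2\p_x\rangle$. Smoothness is sufficient here. Once one field is straightened, the coefficients of the others satisfy a linear equation with constant coefficients and are therefore analytic.

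Applying this theorem to $\pi\g$, we get $k\leqslant3$ and, after a change of~$t$,
\[
\pi\g=\langle t^j\p_t,\ 0\leqslant j<k\rangle .
\]
If $l>0$, choose a point $(t_0,x_0)$ at which some element of $\g_0$ does not vanish. By Lemma~\ref{LemJet}, restriction to the line $t=t_0$ near $x_0$ is an injective homomorphism on~$\g_0$. Hence $l\leqslant3$, and $\g_0$ has a basis $P_1,\dots,P_l$ with the commutation relations of $\p_x,\dots,x^{l-1}\p_x$ and with $P_1(t_0,x_0)\ne0$.

A transformation $\tilde x=X(t,x)$ gives $P_1=\p_x$. If $l\geqslant2$, then $P_2=(x+\chi(t))\p_x$, and a $t$-dependent shift of~$x$ removes~$\chi$. If $l=3$, the relations $[P_1,P_3]=2P_2$ and $[P_2,P_3]=P_3$ force $P_3=x^2\p_x$. Thus
\[
\g_0=\langle x^j\p_x,\ 0\leqslant j<l\rangle .
\]
We now consider the values of $l$ separately. The case numbers refer to Table~1.

\subsection{Case $\boldsymbol{l\geqslant2}$}\label{SecL2}

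Let $Q\in\g$. Since $[\p_x,Q]\in\g_0$, we have $\xi=ax^l+\chi(t)$ modulo $\g_0$, with constant~$a$. The condition $[x\p_x,Q]\in\g_0$ then gives $a=0$ and $\chi=\mathrm{const}$. Hence $\g$ is spanned by $\g_0$ and fields $\tau(t)\p_t$. By~\eqref{forbidden}, $k\leqslant2$.

For $l=2$ and $k=0,1,2$ we obtain Case~5, Case~8 with $\gamma=0$ and Case~13, respectively. For $l=3$ we obtain Cases~12, 14 and~15.

\subsection{Case $\boldsymbol{l=1}$}

Now every $Q\in\g$ has $\xi=cx+\chi(t)$ with constant~$c$. The number $c$ is the eigenvalue of $-\mathop{\rm ad}Q$ on~$\g_0$, so it vanishes on $[\g,\g]+\g_0$. The value $k=0$ gives Case~2.

If $k\geqslant1$, a $t$-dependent shift of $x$ reduces an element with $\tau=1$ to $Q_1=\p_t+c_1x\p_x$. For $k=1$ a scaling of $t$ makes $c_1\in\{0,1\}$, which gives Cases~3 and~4.

If $k\geqslant2$, then $Q_1\in[\g,\g]+\g_0$, and hence $Q_1=\p_t$. Let $Q_2$ be an element with $\tau=t$. The condition $[Q_1,Q_2]\in\g$ implies that, modulo $\g_0$,
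\[
Q_2=t\p_t+(cx+bt)\p_x,\qquad b=\mathrm{const}.
\]
For $c\ne1$ the transformation $\tilde x=x+bt/(c-1)$ removes $b$ and preserves $\langle\p_t,\p_x\rangle$. For $c=1$ we scale $b$ to $0$ or~$1$. Therefore $k=2$ leads to Case~9 if $c=b=1$, to Case~11 if $c=1/r$, and to Case~8 with $\gamma=1/(1-rc)$ otherwise.

Suppose that $k=3$. Then $\g/\g_0$ is perfect, so $c=0$ for all elements, and we may take $Q_2=t\p_t$. Let $Q_3=t^2\p_t+\chi(t)\p_x\in\g$. The condition $[Q_1,Q_3]\in\g$ gives $\chi_t=b'=\mathrm{const}$. Then $(t-t_0)^2\p_t+b'(t-t_0)\p_x\in\g$, which contradicts~\eqref{forbidden}.

\subsection{Case $\boldsymbol{l=0}$}

Here $\pi$ is injective. Let $Q_j$ be the element with $\tau=t^{j-1}$. The value $k=0$ gives Case~0. For $k\geqslant1$ we take a first integral of $Q_1$ as the new~$x$, so that $Q_1=\p_t$. For $k=1$ this is Case~1.

For $k\geqslant2$ the relation $[Q_1,Q_2]=Q_1$ gives $Q_2=t\p_t+\zeta(x)\p_x$. After shrinking the domain, either $\zeta\equiv0$ or $\zeta$ does not vanish. In the latter situation a change of~$x$ makes $\zeta=x/r$ with $x>0$. For $k=2$ we obtain Cases~6 and~7.

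For $k=3$ the relations $[Q_1,Q_3]=2Q_2$ and $[Q_2,Q_3]=Q_3$ give
\[
Q_3=t^2\p_t+(2t\zeta+\zeta_1(x))\p_x,\qquad \zeta\zeta_1'-\zeta'\zeta_1=\zeta_1 .
\]
If $\zeta_1\equiv0$, then $Q_3-2t_0Q_2+t_0^2Q_1$ contradicts~\eqref{forbidden}. Hence $\zeta\not\equiv0$, and this time we normalize $\zeta=x$. Then $\zeta_1=cx^2$ with $c\ne0$, and the transformation $\tilde x=t+cx$ leads to Case~10. A simultaneous reflection of $t$ and~$x$, if needed, makes $x>t$.

\subsection{Classification list}

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.35}
\begin{center}
\textbf{Table 1.} Group classification of class~\eqref{main} in the form~\eqref{normal}.\\[1.5ex]
\begin{tabular}{|c|l|c|c|}\hline
no.&\hfil Basis of $\g$&$I$&$\theta$\\\hline
\multicolumn{4}{|c|}{$M=\hat M(I,w)$,\qquad $H=H_0+\theta^r\hat H(I,\,w,\,\hat z/\theta,\,\theta^{-1}\circ Y)$}\\\hline
0&none&$t,\,x,\,v$&$1$\\
1&$\p_t$&$x,\,v$&$1$\\
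2&$\p_x$&$t,\,v$&$1$\\
3&$\p_t,\ \p_x$&$v$&$1$\\
4&$\p_x,\ \p_t+x\p_x$&$v-rt$&$1$\\
5&$\p_x,\ x\p_x$&$t$&$1$\\
6&$\p_t,\ t\p_t$&$x$&$e^{v/r}$\\
7&$\p_t,\ rt\p_t+x\p_x$&$v$&$1/x$\\
8&$\p_t,\ \p_x,\ r\gamma t\p_t+(\gamma-1)x\p_x$&none&$e^{\gamma v/r}$\\
9&$\p_t,\ \p_x,\ t\p_t+(x+t)\p_x$&none&$e^{-v/(r(r-1))}$\\
10&$\p_t+\p_x,\ t\p_t+x\p_x,\ t^2\p_t+x^2\p_x$&none&$(\rho/\delta^2)^{1/(r+1)}$\\\hline
no.&\hfil Basis of $\g$&$M$&$H$\\\hline
11&$\p_t,\ \p_x,\ rt\p_t+x\p_x$&$\hat M(v,w)$&$\hat H(v,w,z,Y)$, homogeneous\\
12&$\p_x,\ x\p_x,\ x^2\p_x$&$\hat M(t,w)$&$\hat H(t,w,Y)$\\
13&$\p_t,\ t\p_t,\ \p_x,\ x\p_x$&$\hat M(w)$&$\hat H(w,z,Y)$, homogeneous\\
14&$\p_t,\ \p_x,\ x\p_x,\ x^2\p_x$&$\hat M(w)$&$\hat H(w,Y)$\\
15&$\p_t,\ t\p_t,\ \p_x,\ x\p_x,\ x^2\p_x$&$\hat M(w)$&$\hat H(w,Y)$, homogeneous\\\hline
\end{tabular}
\end{center}
Vector fields are lifted by~\eqref{Q}. Here $\gamma\in\mathbb R$, $\delta=x-t>0$, and $x>0$ in Case~7. The functions $\hat M$ and $\hat H$ are arbitrary, subject to~\eqref{gauge}. We put $H_0=0$ and $\hat z=z$, except that $H_0=-vu_x/(r-1)$ in Case~9, and $H_0=2\ev/\delta$, $\hat z=z-2r\rho/\delta$ in Case~10. ``Homogeneous'' means of degree~$r$ under $(z,Y)\mapsto(\mu z,\mu\circ Y)$, in the sense of Euler's equation.
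\end{table}

\begin{theorem}\label{ThMain}
Let $N\geqslant1$ and $r\geqslant2$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] Near generic points, every system from class~\eqref{main} is point-equivalent to a gauged system whose maximal Lie invariance algebra is one of those in Table~1. The case and the value of~$\gamma$ are uniquely determined.
\item[\rm(ii)] A gauged system admits the algebra of a given case if and only if $M$ and $H$ have the form indicated for this case.
\item[\rm(iii)] Each algebra in Table~1, with any~$\gamma$, is the maximal Lie invariance algebra of some system. The only exceptions are Cases~12 and~14 for $(N,r)=(1,2)$, which reduce to Case~15.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The reduction to Table~1 was carried out above. By Theorem~\ref{ThGauge} it remains to show that the listed algebras are $G^\sim$-inequivalent. The pair $(k,l)$ separates all of them except within three groups.
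\begin{itemize}\itemsep=0ex
\item For $(k,l)=(1,1)$, Case~3 is abelian and Case~4 is not.
\item For $(k,l)=(2,0)$, Cases~6 and~7 have orbits of different dimensions in the plane.
\item For $(k,l)=(2,1)$, the number $c$ is invariant, being the ratio of the eigenvalues of $\mathop{\rm ad}Q_2$ on $\g_0$ and on $[\pi\g,\pi\g]$. For $c=1$, Case~9 is distinguished by the Jordan block of $\mathop{\rm ad}Q_2$ on $[\g,\g]$.
\end{itemize}

(ii) All listed fields have $\xi_{xxx}=0$, so each component of $Y$ of weight~$j$ is multiplied by $-j\tau_t/r$ under~$Q$. In Cases~0--10 the algebra acts locally freely on the space of $(t,x,v)$, and $I$ is a complete set of invariants of this action. For all $Q\in\g$ we have
\begin{equation}\label{rel}
Q\theta=-\frac{\tau_t}r\theta,\qquad Q\hat z=-\frac{\tau_t}r\hat z,\qquad QH_0+\tau_tH_0=(r\xi_{tx}-\tau_{tt})\ev-\xi_tu_x .
\end{equation}
In Cases~0--9 this is immediate from \eqref{Q} and~\eqref{weights}. In Case~10 it follows from the identities $Q\ln\delta=(\xi_x+\tau_t)/2$ and $\xi_x-\tau_t=\xi_{xx}\delta=\tau_{tt}\delta$. Thus~\eqref{class} says precisely that $M$ and $\theta^{-r}(H-H_0)$ are invariants. The functions $I$, $w$, $\hat z/\theta$ and $\theta^{-1}\circ Y$ form a complete set of invariants of the prolonged action, which gives the stated form.

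In Cases~11--15 the right-hand side of the second equation in~\eqref{class} vanishes. In the coordinates of~\eqref{normal}, the fields $\p_t$, $\p_x$, $x\p_x$ and $x^2\p_x$ successively remove the dependence on $t$, $x$, $v$ and~$z$. The field $rt\p_t+x\p_x$ imposes Euler's equation on~$H$.

(iii) We take a companion matrix $M=\hat M(w)$ and exhibit a suitable $H$. Below, $Q$ is an arbitrary Lie symmetry of the resulting system.

\emph{Cases 0--10.} Let $K=\hat z/\theta$ and $I=(I_1,\dots,I_p)$, and take
\[
H=H_0+\theta^r\Big(K^{r+2}+K^{r+4}+\sum_{j=1}^pI_jK^{r+4+2j}\Big)\ev .
\]
Since $K$ is affine in $v_x$, we have $QK=\mu K+\nu$, where $\mu$ and $\nu$ depend only on $(t,x,v)$. For any function $\phi(t,x,v)$,
\[
(Q+\tau_t)(\phi K^d)=(Q\phi+\tau_t\phi+d\mu\phi)K^d+d\nu\phi K^{d-1}.
\]
The remaining terms in~\eqref{class} have degree at most $r$ in~$v_x$. Splitting with respect to the higher powers of~$K$ gives $\mu=\nu=0$, $Q\theta=-\tau_t\theta/r$ and $QI_j=0$. In Cases~0--9 the equality $QK=0$ then means $\xi_{xx}=0$, and what remains of~\eqref{class} is the last equation in~\eqref{rel}.

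In Cases~0--8 that equation gives $\xi_t=\tau_{tt}=0$, so $\tau=a_1t+a_0$ and $\xi=b_1x+b_0$. The conditions $Q\theta=-\tau_t\theta/r$ and $QI=0$ single out exactly the listed algebra from these fields.

In Case~9 the condition on $\theta$ gives $\xi_x=\tau_t$. The last equation in~\eqref{rel} then gives $\xi_t=\tau_t$ and $\tau_{tt}=0$, as required.

In Case~10 the condition on $\theta$ reads $\xi_x+\tau_t=2(\xi-\tau)/\delta$. Hence $\xi=\tau+\tau_t\delta+\chi(t)\delta^2$. In particular $\xi_{xxx}=0$, and the coefficient of $u_x$ in~\eqref{class} gives $\xi_t=0$. Thus $\xi$ is a polynomial $P(x)$ of degree at most two. Putting $x=t$ in the polynomial identity for $\xi$ yields $\tau=P(t)$.

\emph{Cases 11 and 13.} Take $H=\phi(v)z^r\ev$ with $\phi=v$ and $\phi=1$, respectively. Then
\[
QH+\tau_tH=\big(\phi'(r\xi_x-\tau_t)z^r+r^2\phi\,\xi_{xx}\rho z^{r-1}\big)\ev .
\]
The coefficient of $v_x^r$ in~\eqref{class} gives $\phi'(r\xi_x-\tau_t)=0$. The coefficient of $v_x^{r-1}$ shows that $\phi e^v\xi_{xx}$ is independent of~$v$, so $\xi_{xx}=0$. It follows that $\xi_t=\tau_{tt}=0$, and $Q$ belongs to the listed algebra.

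\emph{Cases 12, 14 and 15.} By Section~\ref{SecL2}, the maximal algebra is spanned by $\p_x$, $x\p_x$, $x^2\p_x$ and at most two fields $\tau(t)\p_t$. This settles Case~15, for example with $H=0$. If $Y$ has a component~$K$, take $H=(K^{r+1}+tK^{r+2})\ev$ in Case~12 and $H=K^{r+1}\ev$ in Case~14. For $Q=\tau\p_t$, splitting~\eqref{class} with respect to $K$ gives $\tau=0$ and $\tau_t=0$, respectively.

If $Y$ is empty, then $H=H(t)$ in Cases~12 and~14. The condition on $\tau\p_t$ becomes $\tau_{tt}+(\tau H)_t=0$. It has two independent solutions, so $\dim\g=5$.
\end{proof}

\begin{corollary}
For any $N$ and~$r$, the maximal Lie invariance algebra of a system from class~\eqref{main} has dimension at most five. Near generic points, this bound is attained exactly by the systems equivalent to $u_t=\hat M(w)\Sigma+\hat H(w,Y)$ with homogeneous~$\hat H$.
\end{corollary}

\begin{remark}
For $N=1$, $M=1$ and $H=0$, Case~15 gives classical equations. If $r=2$, it is $q_t=(q^{-4/3}q_x)_x$ with $e^v=q^{-4/3}$. If $r=3$, it is the Harry Dym equation $\rho_t=\rho^3\rho_{xxx}$.
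\end{remark}

\begin{remark}
It is not enough to require $N-1$ independent eigenvalues. Appending the decoupled equation $q_t=q_r$ to a system from class~\eqref{main} produces an infinite-dimensional algebra.
\end{remark}

\section{Reaction--diffusion systems with exponential nonlinearities}\label{SecExp}

We now extend class~\eqref{VPSclass} to
\begin{equation}\label{expclass}
f_i(t,x)u^i_t=\big(g_i(t,x)e^{n_iu^i}u^i_x\big)_x+S_i(t,x,u),\qquad f_ig_in_i\ne0,\quad i=1,\dots,N,
\end{equation}
with arbitrary sources~$S_i$. There is no summation over repeated indices. Condition~\eqref{nondeg} holds away from the hypersurfaces on which two diffusivities coincide. The variables $y^i=n_iu^i+\ln|g_i/f_i|$ map this class onto the class
\begin{equation}\label{expgauged}
y^i_t=\varepsilon_ie^{y^i}\big(y^i_{xx}+(y^i_x)^2+b_i(t,x)y^i_x\big)+R_i(t,x,y),\qquad\varepsilon_i=\pm1 .
\end{equation}

By Theorem~\ref{ThAdm}, an admissible transformation of class~\eqref{expgauged} multiplies the eigenvalues $\varepsilon_ie^{y^i}$ by $X_x^2/T_t$ and may permute them. In the transformed equations, the part of the coefficient of $\tilde y^i_{\tilde x}$ that does not contain $e^{\tilde y^i}$ equals $-X_t/T_t$, and it must vanish. Hence, up to permutations of components,
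\begin{equation}\label{expgroup}
\tilde t=T(t),\qquad\tilde x=X(x),\qquad\tilde y^i=y^i+\ln\big(X_x^2/|T_t|\big).
\end{equation}
Conversely, all these transformations preserve class~\eqref{expgauged}. The Lie symmetries thus have the form $Q=\tau(t)\p_t+\xi(x)\p_x+(2\xi_x-\tau_t)\sum_i\p_{y^i}$, and the invariance criterion gives
\begin{equation}\label{expdet}
\tau\p_tb_i+(\xi b_i)_x+3\xi_{xx}=0,\qquad QR_i+\tau_tR_i=-\tau_{tt}-2\varepsilon_ie^{y^i}(\xi_{xxx}+b_i\xi_{xx}).
\end{equation}

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.35}
\begin{center}
\textbf{Table 2.} Group classification of class~\eqref{expclass} in the form~\eqref{expgauged}.\\[1.5ex]
\begin{tabular}{|c|c|c|l|}\hline
no.&$b_i$&$R_i$&\hfil Basis of $\g$\\\hline
0&$b_i(t,x)$&$F_i(t,x,y)$&none\\
1a&$b_i(x)$&$F_i(x,y)$&$\p_t$\\
1b&$b_i(\delta)$&$F_i(\delta,y)$&$\p_t+\p_x$\\
2&$b_i(t)$&$F_i(t,y)$&$\p_x$\\
3&$\beta_i$&$F_i(y)$&$\p_t,\ \p_x$\\
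4&$\beta_ie^{-t}$&$F_i(y^1-2t,\omega)$&$\p_x,\ \p_t+x\p_x$\\
5&$0$&$F_i(t,\omega)$&$\p_x,\ x\p_x$\\
6&$b_i(x)$&$e^{y^1}F_i(x,\omega)$&$\p_t,\ t\p_t$\\
7a&$\beta_i/x$&$x^{-2}F_i(y)$&$\p_t,\ 2t\p_t+x\p_x$\\
7b&$\beta_i/\delta$&$\delta^{-1}F_i(y^1-\ln\delta,\omega)$&$\p_t+\p_x,\ t\p_t+x\p_x$\\
8&$\beta_i$&$e^{\gamma y^1}F_i(\omega)$&$\p_t,\ \p_x,\ 2\gamma t\p_t+(\gamma-1)x\p_x$\\
10&$-6/\delta$&$2\delta^{-1}+12\varepsilon_i\delta^{-2}e^{y^i}+\delta^{-4/3}e^{y^1/3}F_i(\omega)$&$\p_t+\p_x,\ t\p_t+x\p_x,\ t^2\p_t+x^2\p_x$\\
13&$0$&$0$&$\p_t,\ t\p_t,\ \p_x,\ x\p_x$\\\hline
\end{tabular}
\end{center}
The numbering follows Table~1. Here $\delta=x-t$, with $\delta>0$ in Cases~7b and~10, and $\omega=(y^2-y^1,\dots,y^N-y^1)$. The functions $F_i$ and the constants $\beta_i$ are arbitrary, except that $(\gamma-1)\beta_i=0$ in Case~8.
\end{table}

\begin{theorem}\label{ThExp}
Class~\eqref{expgauged} is normalized, with the equivalence group generated by~\eqref{expgroup} and permutations of components. Near generic points, Table~2 is a complete list of inequivalent Lie symmetry cases for this class. Each listed algebra is maximal for some system. The only exceptions occur for $N=1$, where Case~5 and Case~8 with $\gamma=0$ reduce to Case~13.
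\end{theorem}

\begin{proof}
Normalization was proved above. We bring $\g$ to a form from Table~1. The $\g$-invariant lines $x=\mathrm{const}$ then become the integral curves of a field $\p_t+\varphi(t,x)\p_x$, where
\[
Q\varphi=\xi_t+(\xi_x-\tau_t)\varphi\qquad\text{for all }Q\in\g .
\]
Taking a first integral of this field as the new $x$ makes the total transformation of the form~\eqref{expgroup}. In Case~0 there is nothing to do. The other cases are as follows.
\begin{itemize}\itemsep=0ex
\item In Case~9 the equations for $\varphi$ are inconsistent. In Cases~5, 6 and 10--15 they give $\varphi=0$.
\item In Cases~2, 3, 4 and~8 they give $\varphi=\varphi(t)$, and a change $\tilde x=x-\int\varphi\,dt$ preserves the algebra. Here $\varphi=ce^t$ in Case~4, and $\varphi$ is constant in Cases~3 and~8. In Case~8 it vanishes unless $\gamma=-1$.
\item In Case~1 we get $\varphi=\varphi(x)$, and in Case~7 we get $\varphi=c/x$. If $\varphi\equiv0$, we obtain Cases~1a and~7a. Otherwise $\tilde x=t-\int dx/\varphi$ leads to Cases~1b and~7b. The subcases a and b differ in the dimension of the projection of $\g$ to the $x$-line.
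\end{itemize}
If $\p_x,x\p_x\in\g$, the first equation in~\eqref{expdet} gives $b_i=0$ and then $\xi_{xx}=0$. This excludes Cases~12, 14 and~15. In Case~11 we get $b_i=R_i=0$, which is Case~13. Integrating~\eqref{expdet} for the remaining algebras gives Table~2.

It remains to check maximality. Case~13 has the greatest dimension, and it is solvable, so it does not contain Case~10. In the other cases we take $b_i=0$, so that~\eqref{expdet} becomes $\xi_{xx}=0$ and $QR_i+\tau_tR_i=-\tau_{tt}$.

In Cases~0--4, 7a and~7b write $R_i=\Theta(t,x)F_i$. Let $V$ be the argument $y^1$, $y^1-2t$ or $y^1-\ln\delta$ of~$F_i$, and let $I_j$ be those of $t$, $x$, $\delta$ that occur as its arguments. We take
\[
F_i=e^{2V}+e^{3V}+\sum_{j\geqslant1}I_je^{(3+j)V}.
\]
Splitting with respect to the exponentials gives $\tau_{tt}=QV=QI_j=Q\Theta+\tau_t\Theta=0$. These conditions define the listed algebra.

The same splitting works for $R_i=e^{y^1+x}$ in Case~6 and for $R_i=e^{\gamma y^1}$ in Case~8 with $\gamma\ne0$. If $N\geqslant2$, it works for $R_i=e^{\omega_1}+te^{2\omega_1}$ in Case~5 and for $R_i=e^{\omega_1}$ in Case~8 with $\gamma=0$. If $N=1$, then $R=R(t)$ in these two cases. The equation $\tau_{tt}+(\tau R)_t=0$ has two independent solutions, so $\dim\g=4$.
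\end{proof}

\begin{corollary}
A system from class~\eqref{expclass} has at most four independent Lie symmetries. Near generic points, it has four if and only if it is point-equivalent to the decoupled system $y^i_t=\varepsilon_i(e^{y^i}y^i_x)_x$.
\end{corollary}

\begin{remark}
The seven cases of \cite[Table~1]{VPS} that are inequivalent under point transformations fit into Table~2 as follows. Their Case~1 is our Case~1a, and their Case~2 belongs to our Case~3 or~7a. Their Case~3 is our Case~8 with $\gamma=m/n$, and their Cases~8 and~9 are our Case~8 with $\gamma=1$. Their Cases~7 and~10 are our Cases~6 and~13.

All algebras in~\cite{VPS} are solvable. This property fails as soon as the coefficients in~\eqref{VPSclass} may depend on~$t$. Under $y=u+3\ln(x-t)$ the equation
\[
(x-t)^{-3}u_t=(e^uu_x)_x+5(x-t)^{-4}
\]
becomes Case~10 of Table~2 with $F=0$. Its maximal Lie invariance algebra is therefore
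\[
\langle\p_t+\p_x,\ \ t\p_t+x\p_x-2\p_u,\ \ t^2\p_t+x^2\p_x+(x-5t)\p_u\rangle\simeq\mathrm{sl}(2,\mathbb R).
\]
\end{remark}

\section{Cross-diffusion systems}\label{SecCross}

Consider the $N$-component systems
\begin{equation}\label{cross}
u_t=(F(u)u_x)_x ,
\end{equation}
where $F$ satisfies~\eqref{nondeg}. Let $E$ be the unique vector field in the space of~$u$ with $E\sigma_k=k\sigma_k$, $k=1,\dots,N$. It coincides with $\p_v$ in the gauged variables. We identify $E$ with the column of its components. Then $F\cdot E$ denotes the product of a matrix and a column, whereas $E(F)$ denotes the derivative of $F$ along~$E$.

Every system~\eqref{cross} admits the algebra $\g^\cap=\langle\p_t,\p_x,D\rangle$, where $D=2t\p_t+x\p_x$. For $N=2$ the condition~\eqref{cond1} below is an instance of the structural system of~\cite{VSV1}, and the argument for affineness is that of~\cite{VSV2}.

\begin{theorem}\label{ThCross}
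Near generic points, the maximal Lie invariance algebra $\g$ of system~\eqref{cross} is larger than $\g^\cap$ if and only if
\begin{equation}\label{cond1}
E=Bu+b\quad\text{with constant }B\text{ and }b,\qquad E(F)=F+BF-FB .
\end{equation}
In this case $\g=\g^\cap+\langle x\p_x+2E\rangle$, unless in addition
\begin{equation}\label{cond2}
2(F\cdot E)_u+2BF+F=0 ,
\end{equation}
and then $\g=\g^\cap+\langle x\p_x+2E,\ x^2\p_x+4xE\rangle$.
\end{theorem}

\begin{proof}
Let $\dim\g>3$. By Theorem~\ref{ThMain}, $\g$ is the direct sum of the ideal $\g_0$ and a complementary ideal, and $\g_0$ is isomorphic to $\mathrm{aff}(1)$ or $\mathrm{sl}(2,\mathbb R)$. Let $P_0$ and $D_0$ be the $\g_0$-components of $\p_t$ and~$D$. In both of these algebras, the centralizer of a nonzero element is its span. Hence $P_0=c\p_x$. The relations $[\p_x,D_0]=\p_x$ and $[P_0,D_0]=2P_0$ give $c=0$.

Thus $\p_t$ commutes with $\g_0$, and so $D_0=(x+\mathrm{const})\p_x$. If $l=3$, then $x\p_x\in[\p_x,\g_0]$, whence $x^2\p_x\in\g_0$. Therefore $\g$ coincides with Case~13 or Case~15 without any change of $t$ and~$x$. It remains to test two vector fields.

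Modulo $\g^\cap$, the field $x\p_x+2E$ is proportional to $E-t\p_t$. With $B=E_u$, the invariance condition for the latter is
\[
(B+\mathbf 1)D_x(Fu_x)=D_x\big((E(F)+FB)u_x\big).
\]
The coefficient of $u_{xx}$ gives the matrix equation in~\eqref{cond1}, and the remainder is $(D_xB)Fu_x=0$. This means that $SF+F^{\mathsf T}S=0$ for the Hessian $S$ of each component of~$E$. The eigenvalues of the map $S\mapsto SF+F^{\mathsf T}S$ are the sums $\lambda_i+\lambda_j$ of eigenvalues of~$F$. Their product is a nonzero polynomial in $\sigma_1,\dots,\sigma_N$, so by~\eqref{nondeg} it does not vanish on a dense set. Hence the remainder vanishes if and only if $E$ is affine.

Now assume~\eqref{cond1} and let $Q=x^2\p_x+4xE$. Then $Qu_t=4xBu_t$ and $Q(Fu_x)=4F\cdot E+2x(2B+\mathbf 1)Fu_x$. Consequently,
\[
Q\big(D_x(Fu_x)-u_t\big)=4xB\big(D_x(Fu_x)-u_t\big)+2\big(2(F\cdot E)_u+2BF+F\big)u_x ,
\]
and $Q$ is a symmetry if and only if~\eqref{cond2} holds.
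\end{proof}

\section{Conclusion}

The admissible transformations and Lie symmetries of all quasilinear evolution systems~\eqref{main} with nondegenerate spectrum have been classified. The list of algebras is the same for all numbers of components and all orders, apart from two cases that disappear for scalar second-order equations. It contains the classification of class~\eqref{VPSclass} from~\cite{VPS}, and it extends that classification to systems, time-dependent coefficients and arbitrary sources.

Two limitations should be kept in mind. The normal forms are local and are valid near generic points. Also, locating a prescribed subclass within Table~1 requires a further computation, of the kind carried out in Sections~\ref{SecExp} and~\ref{SecCross}. Systems with degenerate spectrum may have symmetries that act trivially on the $(t,x)$-plane, and their classification is not addressed here.

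\end{document}
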